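# Rounding ε-BIC mechanisms in arbitrary outcome spaces: the tight welfare–revenue tradeoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conitzer, Feng, Parkes and Sodomka turn any ε-BIC mechanism into a BIC mechanism with no welfare loss and revenue loss $\sum_i|T_i|\varepsilon$. This bound is vacuous once each agent has $1/\varepsilon$ types. In the same model, we give a transformation whose loss does not depend on the number of types. If the input's welfare is $\gamma$ per agent below the optimum, it loses no welfare and $O\big(n\sqrt{\varepsilon(\log(n+1)+1/\gamma)}\big)$ revenue. More generally, we determine the optimal revenue loss, up to an absolute constant, as a function of the number of agents, the number of types, $\varepsilon$, $\gamma$ and the permitted welfare loss. We also show that with only query access, exact welfare preservation needs exponentially many queries, while approximate preservation needs polynomially many.

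## 1. Setting and results

There are $n$ quasilinear agents with independent types. Agent $i$ has a finite type set $T_i$ of size $m_i\le m$ and a full-support prior $f_i$. The outcome set is arbitrary, and values $v_i(t_i,o)$ are normalized to lie in $[0,1]$.

The input is a mechanism $M=(x,p)$ with nonnegative payments. When the others are truthful, let $V_i(t,s)$ be the expected value of type $t$ reporting $s$, and let $P_i(s)$ be her expected payment. Put $u_i(t,s)=V_i(t,s)-P_i(s)$. We assume that $M$ is ε-Bayesian incentive compatible (ε-BIC), with $0<\varepsilon\le1$, and interim individually rational (IR):
$$u_i(t,s)\le u_i(t,t)+\varepsilon,\qquad u_i(t,t)\ge0. \tag{1}$$

Let $W,R$ be the welfare and revenue of $M$ under truthful reports, and let $W',R'$ be those of the output. We say that $M$ has **slack** $\gamma\ge0$ if some allocation rule has welfare at least $W+n\gamma$. Every mechanism has slack $0$. Throughout,
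$$L=\ln(2n+1),$$
and a fraction with denominator zero means $+\infty$.

### Best previous results

- Conitzer, Feng, Parkes and Sodomka [CFPS] obtain $W'\ge W$ and $R'\ge R-\sum_i m_i\varepsilon$ for arbitrary outcome spaces, in polynomial time given the interim quantities. Their lower-bound instance has a welfare-maximizing input. They ask whether sample and query access suffice for a polynomial-time transformation.
- Cai, Oikonomou, Velegkas and Zhao [COVZ] obtain revenue loss $O(nm\varepsilon)$ for arbitrary outcome spaces, using query access to $M$ and full knowledge of the priors.
- For *downward-closed* outcome spaces, where any agent can be given a null outcome without affecting the others, revenue loss $O(n\sqrt\varepsilon)$ is achievable [DW, RW, COVZ]. These transformations do not preserve welfare.

To my knowledge, no bound independent of $m$ was known for arbitrary outcome spaces, even if welfare is ignored.

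### New results

**Theorem 1.** Let $M$ be ε-BIC and IR with slack $\gamma\ge0$, and let $\eta\ge0$. There is a BIC, ex post IR mechanism with nonnegative payments such that $W'\ge W-n\eta$ and
$$R-R'\le\min\left\{\sum_i(m_i-1)\varepsilon,\ \ n\Big(13\sqrt{\varepsilon L}+\frac{8\varepsilon}{\eta}\Big),\ \ n\Big(13\sqrt{\varepsilon L}+6\sqrt{\frac{\varepsilon}{\gamma}}\Big)\right\}.$$
It is computable in polynomial time from the priors and the interim quantities of $M$. The third bound also uses the interim values of an allocation rule witnessing the slack.

The first bound is essentially that of [CFPS], and the other two are new. With $\eta=0$, the theorem improves their revenue guarantee with **no welfare loss at all**.

Since $R\le n$ and $R'\ge0$, the loss is at most $13n\ell$, where
$$\ell=\min\Big\{1,\ m\varepsilon,\ \sqrt{\varepsilon L}+\min\big\{\varepsilon/\eta,\ \sqrt{\varepsilon/\gamma}\big\}\Big\}.$$
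This is tight in all five parameters at once.

**Theorem 2.** Let $n\ge1$, $m\ge3$, $0<\varepsilon\le1/8$, $\eta\ge0$ and $0\le\gamma\le1/64$. There are ε-BIC, IR mechanisms with slack $\gamma$ and at most $m$ types per agent that have the following properties.

(a) In one instance, every BIC, IR mechanism has $R-R'\ge\frac n{512}\min\{1,m\varepsilon,\sqrt{\varepsilon L}\}$, whatever its welfare.

(b) In one instance, every BIC, IR mechanism with $W'\ge W-n\eta$ has $R-R'\ge n\ell/4096$.

In particular, the $O(n\sqrt\varepsilon)$ bound for downward-closed spaces is false for general spaces. Dropping downward closure costs a factor $\Theta(\sqrt{\log n})$.

Next consider the *query model*. A transformation knows the type sets, can evaluate valuations, can sample from the priors, and can query $M$. A query returns a sampled outcome and payments in $[0,1]$. As in [CIL, GLT], feasibility is learned only through queries, so the transformation must output an outcome that some query returned.

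**Theorem 3.** In the query model:

(a) Any transformation that turns every $2^{-n}$-BIC, IR mechanism into a BIC mechanism with $W'\ge W$ makes at least $e^{n/128}/12$ expected queries on some input. This holds even with two equally likely types per agent and no revenue requirement.

(b) For arbitrary outcome spaces, there is a transformation to an exactly BIC, interim IR mechanism, running in expected time $\mathrm{poly}(n,m,1/\varepsilon)$, whose welfare and revenue losses are both
$$O\Big(n\min\Big\{m\varepsilon,\ \sqrt{\varepsilon\ln(3nm/\varepsilon)}\Big\}\Big).$$
Its payments may be negative.

Part (a) answers the question of [CFPS] negatively. Part (b) improves the general-outcome result of [COVZ]: it needs only samples from the priors, and its loss grows like $\sqrt{\log m}$ instead of $m$.

The upper bound has two new ingredients. Section 2 lets each agent distort the distribution of her input to $M$ while the other agents' incentives remain exactly intact. Section 3 uses this freedom, together with a carefully placed amount of noise, to shorten the chains of envy that cause the loss $m\varepsilon$.

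## 2. Combining one-agent mechanisms

Fix an agent and drop her index. Let $w=\sum_tf(t)V(t,t)$ and $r=\sum_tf(t)P(t)$. By (1), both $P(t)$ and $u(t,t)$ lie in $[0,1]$.

For $0\le\delta<1$, a **δ-relabeling** is a stochastic matrix $K$ on $T$ together with prices $\pi\in\mathbb R^T$. Report $t$ pays $\pi(t)$ and is replaced by a *surrogate* $s\sim K(t,\cdot)$. We require:

1. For every $t$, the quantity $\sum_sK(t',s)V(t,s)-\pi(t')$ is maximized at $t'=t$, and the maximum is nonnegative.
2. The surrogate distribution $g=fK$ satisfies $g\ge(1-\delta)f$ pointwise.

The relabeling has welfare $w'=\sum_{t,s}f(t)K(t,s)V(t,s)$ and revenue $r'=\sum_tf(t)\pi(t)$. Note that $r'\le w'\le1$.

The case $\delta=0$ is the distribution-preserving resampling of [HL, HKM, BH]. When $\delta>0$, feeding the surrogates directly to $M$ would change the other agents' interim values and destroy BIC. The next lemma avoids this.

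**Lemma 4.** Given a δ-relabeling for each agent, there is a BIC, ex post IR mechanism with nonnegative payments such that $W'\ge\kappa\sum_iw_i'$ and $R'\ge\kappa\sum_ir_i'$, where
$$\kappa=\frac{(1-\delta)^{n-1}}{1+(n-1)\delta}\ge1-2(n-1)\delta.$$

*Proof.* Draw surrogates $s_i\sim K_i(t_i,\cdot)$ independently. We construct a profile $\sigma$ and output $x(\sigma)$. We will ensure that, when the others are truthful, the law of $\sigma$ given agent $i$'s report and surrogate is
$$\kappa\,(\mathbf 1_{s_i}\otimes f_{-i})+N_i, \tag{2}$$
where $\mathbf 1_{s_i}$ is a point mass and $N_i$ is a nonnegative measure depending on neither the report nor the surrogate. If $\delta=0$ or $n=1$, take $\sigma=s$.

Otherwise write $g_i=(1-\delta)f_i+\delta b_i$, where $b_i$ is a distribution. *Flag* agent $i$ with probability $\delta b_i(s_i)/g_i(s_i)$. A truthful agent is flagged with probability $\delta$. Her surrogate has law $b_i$ given that she is flagged, and law $f_i$ given that she is not.

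Let $B_j=b_j\otimes f_{-j}$ and $B=\frac1n\sum_jB_j$. Define $\lambda$ by $\lambda/(1-\lambda)=(n-1)\delta$. Choose a branch independently of everything else, and choose $\sigma$ as follows.

| Flagged agents | Main branch (probability $1-\lambda$) | Balancing branch (probability $\lambda$) |
|---|---|---|
| none | $\sigma=s$ | $\sigma\sim B$ |
| only $j$ | $\sigma_j=s_j$, with fresh $\sigma_{-j}\sim f_{-j}$ | $\sigma\sim\frac1{n-1}\sum_{l\ne j}B_l$ |
| two or more | $\sigma\sim B$ | $\sigma\sim B$ |

Put $c=(1-\delta)^{n-1}$, $d=\delta(1-\delta)^{n-2}$, $Z_j=B_j-B$ and $E=\mathbf 1_{s_i}\otimes f_{-i}$. No agent other than $i$ is flagged with probability $c$. A given $j\ne i$ is the only other flagged agent with probability $d$. Using $\sum_jZ_j=0$, the conditional laws of $\sigma$ are:

| | Main branch | Balancing branch |
|---|---|---|
| $i$ unflagged | $cE+(1-c)B-dZ_i$ | $B+\frac d{n-1}Z_i$ |
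| $i$ flagged | $cE+(1-c)B$ | $B-\frac c{n-1}Z_i$ |

Since $c+d=d/\delta$, the two rows, averaged over the branches, differ by
$$\Big(-(1-\lambda)+\frac{\lambda}{(n-1)\delta}\Big)dZ_i=0.$$
The second row therefore gives (2) with $\kappa=(1-\lambda)c$.

Charge agent $i$ the amount $\kappa\pi_i(t_i)$. By (2), the utility of type $t$ from any report is $\kappa$ times her utility in the relabeling, plus $\int v_i(t,x(\sigma))\,dN_i(\sigma)$. The last term is nonnegative and independent of the report. This proves BIC, interim IR and both bounds.

It remains to normalize the payments. If agent $i$'s smallest interim payment is $-q<0$, then BIC gives each of her types utility at least $q$, so we may raise all her payments by $q$. Her interim payment $P'(t)$ now lies between $0$ and her interim value $V'(t)$. Following [DW], on report $t$ and outcome $o$ charge $P'(t)v_i(t,o)/V'(t)$, or zero if $V'(t)=0$. This preserves interim payments and is ex post IR. ∎

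## 3. Relabelings for one agent

We first give a short proof of the known bound, using the assignment problem of [BH].

**Lemma 5.** There is a $0$-relabeling with $w'\ge w$ and $r'\ge r-(|T|-1)\varepsilon$.

*Proof.* Choose a stochastic $K$ maximizing $\sum_{t,s}f(t)K(t,s)u(t,s)$ subject to $fK=f$. The objective equals $w'-r$, and the identity matrix is feasible, so $w'\ge w$. By LP duality there are *rebates* $y_s$ such that each row $K(t,\cdot)$ is supported on maximizers of $u(t,s)+y_s$.

Suppose two consecutive values in the sorted list of rebates differ by more than $\varepsilon$. Split $T$ at this gap into a low part and a high part. By (1), high types choose only high surrogates. Since $fK=f$, low types then choose only low surrogates.

Lower all high rebates equally until the gap is $\varepsilon$. The low types' choices remain optimal. So do the high types' choices, because each high type still weakly prefers her own surrogate to every low one.

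After treating every gap and shifting, we have $0\le y_s\le(|T|-1)\varepsilon$. Set $\pi(t)=\sum_sK(t,s)(P(s)-y_s)$. ∎

The next lemma is the main step. Write $f_{\min}=\min_tf(t)$.

**Lemma 6.** Let $0<\rho\le\sqrt\varepsilon$ and $0\le\delta\le\rho$. Let $\Lambda\ge3$ satisfy $\Lambda\ge\min\{1+2\rho/\delta,\ 1/f_{\min}\}$, and suppose $a:=2\sqrt{\varepsilon\ln\Lambda}\le1$. Then there is a δ-relabeling with
$$w'\ge w-\delta-2\rho,\qquad r'\ge r-\delta-\rho-4a-2\varepsilon/\rho.$$

*Proof.* Note that $\rho\le a/2\le1/2$ and $a\ge\varepsilon$.

**Step 1: a menu with noise on the low-rebate options.** Put $Y=2|T|\varepsilon$. Given rebates $y\in[0,Y]^T$, a threshold $h\in[0,Y+2]$ and a distribution $\beta$ on $T$, define
$$\alpha_s=\min\{1,(h-y_s)_+/2\}.$$
Option $s$ gives surrogate $s$ with probability $1-\alpha_s$, and a surrogate drawn from $\beta$ otherwise. It costs $(1-\alpha_s)P(s)-y_s$. Writing $V(t,\beta)=\sum_s\beta_sV(t,s)$, its utility to type $t$ is
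$$\phi(t,s)=(1-\alpha_s)u(t,s)+\alpha_sV(t,\beta)+y_s.$$
If $s$ is optimal for $t$, then (1) gives
$$\begin{aligned}0\le\phi(t,s)-\phi(t,t)&\le\varepsilon+(\alpha_s-\alpha_t)\big(V(t,\beta)-u(t,t)\big)+y_s-y_t\\&\le\varepsilon+\tfrac12|y_s-y_t|+y_s-y_t.\end{aligned}$$
Hence $y_t\le y_s+2\varepsilon$.

Let $C$ be a stochastic matrix describing the types' choices of options, and let $D=fC$ be the demand. Put $S_\tau=\{s:y_s\le\tau\}$ and $F(\tau)=f(S_\tau)$. Whenever all choices are optimal, the preceding bound gives
$$D(S_\tau)\le F(\tau+2\varepsilon). \tag{3}$$

**Step 2: clearing the market.** The total noise is $A=\sum_sD_s\alpha_s$, and the surrogate distribution is $g_s=(1-\alpha_s)D_s+A\beta_s$. For a further distribution $b$ on $T$, define the excess $X=g-(1-\delta)f-\delta b$. Its entries sum to zero.

Map $(C,\beta,b,h,y)$ to the set of all $(C',\beta',b',h',y')$ such that:

- each row of $C'$ is supported on that type's optimal options;
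- $\beta'$ is supported on $\arg\max y$, and $b'$ on $\arg\min y$;
- $h'$ maximizes $h'(\rho-A)$ over $[0,Y+2]$;
- $y'$ minimizes $\langle y',X\rangle$ over $[0,Y]^T$.

Each condition optimizes a jointly continuous function, linear in the primed variable, over a fixed compact convex set. The correspondence thus has a closed graph and nonempty convex values. By Kakutani's theorem it has a fixed point, which we now use.

If $A<\rho$, then $h=Y+2$, so $\alpha\equiv1$ and $A=1$. If $A>\rho$, then $h=0$ and $A=0$. Both are contradictions, so $A=\rho$.

Suppose $X\ne0$. Then $X$ has positive entries, all with $y_s=0$, and negative entries, all with $y_s=Y$. For $0\le\tau<Y$ we therefore have $X(S_\tau)>0$, $\beta(S_\tau)=0$ and $b(S_\tau)=1$. By (3),
$$F(\tau+2\varepsilon)\ge D(S_\tau)\ge g(S_\tau)>(1-\delta)F(\tau)+\delta\ge F(\tau).$$
So $S_0,S_{2\varepsilon},\dots,S_Y$ is a strictly increasing chain of $|T|+1$ nonempty subsets of $T$, which is impossible. Thus
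$$g=(1-\delta)f+\delta b.$$

Subtract $\min y$ from $h$ and from all rebates. This changes neither $\alpha$ nor the optimal choices. Now $\min y=0$, and $h>0$ because $A>0$. Every type chooses optimally from a common menu, and $\phi(t,t)\ge0$. Hence the choices $C$ define a δ-relabeling.

**Step 3: accounting.** The distribution $g$ arises from $D$ by moving mass $\rho$ to points where $y$ is largest and $\alpha$ is smallest. The distribution $b$ is supported where $y=0$ and $\alpha$ is largest. Consequently
$$\langle D,y\rangle\le\langle g,y\rangle\le\langle f,y\rangle,\qquad\langle f,\alpha\rangle\le\langle g,\alpha\rangle\le\langle D,\alpha\rangle=\rho.$$
The revenue is therefore
$$r'=\langle g,P\rangle-\rho\langle\beta,P\rangle-\langle D,y\rangle\ge r-\delta-\rho-\langle f,y\rangle. \tag{4}$$
The agent's expected utility is
$$w'-r'\ge\sum_tf(t)\phi(t,t)\ge(w-r)-\rho+\langle f,y\rangle.$$
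Adding this to (4) gives $w'\ge w-\delta-2\rho$. By (4), it remains to prove $y_{\max}\le4a+2\varepsilon/\rho$.

**Step 4: bounding the rebates.** Let $A(\tau)=\sum_{s\in S_\tau}D_s\alpha_s$. For $0\le\tau<y_{\max}$ we have $\beta(S_\tau)=0$ and $b(S_\tau)=1$. Thus (3) gives
$$F(\tau+2\varepsilon)\ge D(S_\tau)=F(\tau)+\delta\big(1-F(\tau)\big)+A(\tau). \tag{5}$$
If $h\le\tau<y_{\max}$, then $A(\tau)=\rho$, so a step of length $2\varepsilon$ increases $F$ by at least $\rho$. There can be at most $1/\rho$ such steps. Hence $y_{\max}\le h+2\varepsilon/\rho$.

Suppose, for a contradiction, that $h>4a$, and let $0\le\tau\le2a$. Then $\alpha_s\ge a$ on $S_\tau$, so
$$aD(S_\tau)\le A(\tau)\le\rho.$$
Thus $D(S_\tau)\le\rho/a\le1/2$. In particular $\tau<y_{\max}$, and (5) yields
$$F(\tau)\le\rho/a\le1/2,\qquad F(\tau+2\varepsilon)\ge(1+a)F(\tau)+\delta/2.$$
Iterating $J=\lfloor a/\varepsilon\rfloor$ times from $F(0)\ge f_{\min}$ gives
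$$(1+a)^Jf_{\min}+\frac{\delta}{2a}\big((1+a)^J-1\big)\le F(2J\varepsilon)\le\frac\rho a.$$
Therefore $(1+a)^J\le\min\{1/f_{\min},\,1+2\rho/\delta\}\le\Lambda$. But $J>a/(2\varepsilon)$ and $\ln(1+a)\ge a/2$, so $(1+a)^J>e^{a^2/(4\varepsilon)}=\Lambda$. This contradiction proves $h\le4a$. ∎

## 4. Proof of Theorem 1

**First bound.** Combine Lemma 5 with Lemma 4, where $\kappa=1$. No welfare is lost.

**Second bound.** Let $\eta>0$. If $2\sqrt{\varepsilon L}>1$, the claimed loss exceeds $n\ge R$, and the first mechanism suffices.

Otherwise apply Lemma 6 to every agent with
$$\rho=\min\{\eta/4,\sqrt\varepsilon\},\qquad\delta=\rho/n,\qquad\Lambda=2n+1.$$
Lemma 4 loses at most a further $2(n-1)\delta$ per agent in each objective, and $\delta+2(n-1)\delta\le2\rho$. So the welfare loss per agent is at most $4\rho\le\eta$. The revenue loss per agent is at most
$$3\rho+8\sqrt{\varepsilon L}+2\varepsilon/\rho\le13\sqrt{\varepsilon L}+8\varepsilon/\eta.$$

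**Third bound.** Let $\gamma>0$. The allocation rule witnessing the slack, with zero payments, is $1$-BIC and IR. The first construction turns it into a BIC, ex post IR mechanism $M^*$ with nonnegative payments and welfare at least $W+n\gamma$.

Let $M_1$ be the output of the second construction with parameter $\eta_1=\sqrt{8\varepsilon\gamma}$. Run $M^*$ with probability $\theta=\eta_1/(\eta_1+\gamma)$, and $M_1$ otherwise. The mixture is BIC and ex post IR, and its welfare is at least
$$\theta(W+n\gamma)+(1-\theta)(W-n\eta_1)=W.$$
Mixing costs at most $n\theta\le n\eta_1/\gamma$ in revenue. The loss per agent is therefore at most
$$13\sqrt{\varepsilon L}+8\varepsilon/\eta_1+\eta_1/\gamma\le13\sqrt{\varepsilon L}+6\sqrt{\varepsilon/\gamma}.$$

**Computation.** The fixed point is needed only for existence. For given $\delta$, the δ-relabelings $(K,\pi)$ form a polyhedron with $O(m_i^2)$ variables and constraints. One linear program per agent maximizes $r'$ subject to the required lower bound on $w'$. Lemma 4 then needs only elementary sampling and one call to $x$.

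The interim values used to normalize payments in Lemma 4 involve $N_i$, but they need not be computed. Instead, apply the shift by $q$ to the relabeling itself, so that $0\le\pi_i(t)\le\bar V_i(t):=\sum_sK_i(t,s)V_i(t,s)$. Charge agent $i$ only when the main branch is used and no other agent is flagged. (If $\delta=0$ or $n=1$, always charge her.) In that event, which has probability $\kappa$, charge $\pi_i(t)v_i(t,o)/\bar V_i(t)$, or zero if $\bar V_i(t)=0$. This payment is nonnegative, is ex post IR, and has expectation $\kappa\pi_i(t)$.

The constants leave room to replace the square roots defining $\rho$ and $\eta_1$ by nearby rationals. ∎

**Allocation invariance.** The transformation of [CFPS] also preserves the ex ante distribution of outcomes. Our second and third constructions need not do so. However, taking $\delta=0$ in Lemma 6 gives the second bound with exact allocation invariance, with $L$ replaced by $\ln\max\{3,1/\min_{i,t}f_i(t)\}$.

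## 5. Proof of Theorem 2

We use a chain of envious types, as in [CFPS]. We add a side item to create slack and, for part (a), an externality.

### The construction

Fix an integer $k$ with $1\le k\le m-2$ and $k\varepsilon\le1/8$. The agents are identically distributed. Each has a *level* $j\in\{0,\dots,k\}$ with probability $f(j)$, where $f(k)=1/2$. There is one ordinary type per level. Level $k$ also contains a special type $k^\circ$ of probability $8\gamma$, omitted if $\gamma=0$. The ordinary type $k$ thus has probability at least $3/8$.

An outcome is any pair $(s,z)\in\{0,\dots,k\}^n\times\{0,1\}^n$. An ordinary agent $i$ of level $j$ has value
$$\omega(j,s_i)+\Psi(s)+z_i/4.$$
For $k^\circ$, the last term is $z_i/8$ instead. The function $\Psi$ takes values in $[0,1/4]$ and is chosen below. With $a_l=\frac14+\frac l{4k}$, set
$$\omega(j,l)=\begin{cases}a_l+\varepsilon,&l<j,\\a_l,&l=j,\\0,&l>j.\end{cases}$$
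All values lie in $[0,1]$, and
$$\omega(j,l)\le\omega(j,j)-\frac1{8k}\quad\text{for }l\ne j. \tag{6}$$

The mechanism $M$ sets $s_i$ to the reported level and sets $z_i=1$ unless the report is $k^\circ$. It charges each agent her full reported value for the outcome. Truthful utility is zero, so $R=W$. The term $\Psi$ cancels from every utility, so a misreport gains at most $\varepsilon$. Giving the side item to $k^\circ$ would add $\gamma$ welfare per agent, so $M$ has slack $\gamma$.

Now take any BIC, IR mechanism. Average each of the following quantities over the agents:

- $U$, the interim utility of the ordinary type $k$;
- $\mathrm{stay}_j$, $\mathrm{up}_j$ and $\mathrm{down}_j$, the probabilities of $s_i=j$, $s_i>j$ and $s_i<j$, given level $j<k$;
- $\bar z$, the probability that $k^\circ$ gets the side item (zero if $\gamma=0$).

BIC says that the utility of a type $t$ is at least the utility of $t'$ plus their expected difference in value for the outcome of report $t'$. The term $\Psi$ cancels in this difference, and $\omega(j,l)$ is nondecreasing in $j$. Apply this along the pairs $(j+1,j)$, to the pair $(k,j)$, and to the pair $(k,k^\circ)$. With IR, we get respectively
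$$U\ge\varepsilon\sum_{j<k}\mathrm{stay}_j,\qquad U\ge\mathrm{up}_j/4,\qquad U\ge\bar z/8. \tag{7}$$

Let $\Delta$ be the change per agent, relative to $M$, in the expectation of $\omega+\Psi$. Revenue is welfare minus utility, and $8\gamma\le1/8$. Hence
$$\frac{W'-W}n\le\Delta+8\gamma U,\qquad\frac{R'-R}n\le\Delta+8\gamma U-\frac38U\le\Delta-\frac U4. \tag{8}$$

### Instance I: revenue alone

Assume also that $4k^2\varepsilon\le L$, and put $\theta=4k\varepsilon$. For $0\le j<k$, let the probability that the level is at most $j$ be
$$F_j=\tfrac12(1+\theta)^{j-k+1}.$$
Then $f(j)=\theta F_{j-1}$ for $1\le j<k$. For these $j$ put $d(j)=\varepsilon/(16f(j))$, and put $d(0)=d(k)=0$. Define
$$c(j)=\sum_{l>j}d(l),\qquad\Psi(s)=\Big(\frac14-\frac1n\sum_ic(s_i)\Big)_+.$$
For a random level, we have
$$\mathbb E\,c=\sum_{l=1}^{k-1}d(l)F_{l-1}\le\frac1{64},\qquad\mathbb E\,d\le\frac1{128},\qquad c(0)\le\frac1{64F_0}\le\frac{e^{\theta k}}{32}\le\frac{3n}{32}.$$
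The last inequality uses $\theta k\le L$.

Let $\mathbf j=(j_i)$ be the level profile, and let $G$ be the event $\frac1n\sum_i(c(j_i)+d(j_i))\le\frac14$. Since $c(j)+d(j)\le c(0)$, this average has expectation at most $\frac3{32}+\frac1{64}+\frac1{128}<\frac18$, conditional on any one agent's level. By Markov's inequality, $\Pr[G\mid j_i]\ge1/2$.

For a realized outcome $s$, put
$$H^+=\frac1n\sum_ic(j_i)\mathbf 1[s_i>j_i],\qquad H^-=\frac1n\sum_id(j_i)\mathbf 1[s_i<j_i].$$
Then $\frac1n\sum_ic(s_i)\ge\frac1n\sum_ic(j_i)+H^--H^+$. On $G$ we also have $\frac1n\sum_ic(j_i)+H^-\le\frac14$. It follows that
$$\Psi(s)\le\Psi(\mathbf j)+H^+-H^-\mathbf 1_G.$$

By (7), $\mathbb EH^+\le4U\,\mathbb Ec\le U/16$. Using $\mathrm{down}_0=0$ and (7) again,
$$\mathbb E[H^-\mathbf 1_G]\ge\frac\varepsilon{16}\Big(\sum_{j<k}\mathrm{down}_j-\frac k2\Big)\ge\frac\varepsilon{16}\Big(\frac k2-\frac U\varepsilon-4kU\Big)\ge\frac{k\varepsilon}{32}-\frac{3U}{32}.$$
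By (6), the $\omega$ part of $\Delta$ is nonpositive. So $\Delta\le-k\varepsilon/32+5U/32$, and (8) gives
$$R-R'\ge nk\varepsilon/32. \tag{9}$$

Take $k=\big\lfloor\min\{m-2,\ 1/(8\varepsilon),\ \tfrac12\sqrt{L/\varepsilon}\}\big\rfloor$, which is at least $1$. Then $k\varepsilon\ge\ell_1/16$, where $\ell_1=\min\{1,m\varepsilon,\sqrt{\varepsilon L}\}$. This proves part (a).

### Instance II: the welfare constraint

Put $\ell_2=\min\{1,m\varepsilon,\varepsilon/\eta,\sqrt{\varepsilon/\gamma}\}$ and
$$k^*=\min\Big\{m-2,\ \frac1{8\varepsilon},\ \frac1{64\eta},\ \frac1{16\sqrt{\gamma\varepsilon}}\Big\}.$$
Then $k^*\varepsilon\ge\ell_2/64$. If $k^*<1$, Instance I already gives loss at least $n\varepsilon/32\ge n\ell_2/2048$, by (9).

Otherwise take $k=\lfloor k^*\rfloor$, $\Psi=0$, and $f(j)=1/(2k)$ for $j<k$. By (6),
$$\Delta\le-\frac1{16k^2}\sum_{j<k}(1-\mathrm{stay}_j)\le0.$$
If $U<k\varepsilon/2$, then (7) and (8) give
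$$\frac{W'-W}n<-\frac1{32k}+4\gamma k\varepsilon\le-\frac1{64k}\le-\eta,$$
which violates the welfare requirement. So $U\ge k\varepsilon/2$, and (8) gives $R-R'\ge nk\varepsilon/8\ge n\ell_2/1024$.

Since $\ell\le\ell_1+\ell_2$, one of the two instances proves part (b). ∎

## 6. Proof of Theorem 3

### (a) Exact welfare preservation

Let each type be uniform on $\{-1,1\}$. There is a default outcome $o_0$, worth $1/2$ to every type. For each $a\in\{\pm1\}^n$ there is a potential outcome $o_a$ with
$$v_i(t_i,o_a)=\tfrac12+\tfrac14\big(a_it_i-\tfrac14\big).$$
Let $M_0$ always output $o_0$. For $z,\sigma\in\{\pm1\}^n$, put $a_i=\sigma_iz_i$, and let $M_{z,\sigma}$ output $o_a$ at profile $z$ and $o_0$ elsewhere. All payments are zero. These mechanisms are IR, and their interim regret is at most $\frac5{16}2^{1-n}\le2^{-n}$.

Let $q(t,z)$ be the probability that the transformation queries $z$ when run on $M_0$ with reports $t$, counting preprocessing queries. Let $\mu(t)$ be the probability that it outputs $o_a$ when run on $M_{z,\sigma}$ with reports $t$. The two runs agree until $z$ is queried, so $\mu(t)\le q(t,z)$.

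Welfare preservation says
$$\sum_t\mu(t)\Big(\sum_ia_it_i-\frac n4\Big)\ge\sum_i\sigma_i-\frac n4.$$
Adding agent $i$'s two BIC constraints gives $\sum_t\mu(t)a_it_i\ge0$. Add twice this inequality to the welfare inequality for each $i$ with $\sigma_i=-1$. Using $0\le\mu(t)\le q(t,z)$, we obtain
$$\sum_tq(t,z)\Big(\sum_i(2\sigma_i-1)z_it_i-\frac n4\Big)_+\ge\sum_i\sigma_i-\frac n4.$$

Now draw the $\sigma_i$ independently with $\Pr[\sigma_i=1]=3/4$. The function $q$ does not depend on $\sigma$, and the right side has mean $n/4$. Each $2\sigma_i-1$ has mean zero and lies in $\{-3,1\}$. By Hoeffding's inequality, each positive part on the left has mean at most $3ne^{-n/128}$.

Hence $\sum_tq(t,z)\ge e^{n/128}/12$ for every $z$. The expected number of queries on $M_0$ with a random report profile is at least $2^{-n}\sum_{t,z}q(t,z)\ge e^{n/128}/12$. ∎

### (b) Approximate welfare preservation

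We use the exponential Bernoulli race of Dughmi, Hartline, Kleinberg and Niazadeh [DHKN]. Given $\lambda\ge0$ and sample access to $m$ distributions on $[0,1]$ with means $\mu_s$, it outputs $s$ with probability exactly proportional to $e^{\lambda\mu_s}$, in expected time $\mathrm{poly}(m,1+\lambda)$. Other bounded ranges are handled by rescaling. The replica queue and entropy-regularized choice below also follow [DHKN]. What we add is a reserve of surrogates assigned without regard to type, which keeps all prices small.

Let $\varepsilon\le\rho\le1/20$, and put
$$\varphi=\frac\varepsilon{3nm},\qquad\tau=\frac{\varepsilon}{\ln(1/(\rho\varphi))},\qquad Q=5\varepsilon\min\Big\{m,\frac{2\ln(1/\varphi)}\rho\Big\}.$$
For a vector $\xi$, let $\mathrm{sm}(\xi)$ be the distribution proportional to $e^{\xi_s/\tau}$. Let $N$ be a sufficiently large integer, polynomial in $n,m,1/\varepsilon$.

**Estimation.** Take an empirical estimate of $f_i$, mix in the uniform distribution with weight $\varepsilon/(2n)$, and round to positive multiples of $1/N$. Call the resulting distribution $\hat f_i$. Let $\hat V,\hat P,\hat u$ be the exact, unknown interim quantities under $\hat f_{-i}$, and let $\tilde u$ be a sample estimate of $\hat u$.

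By Hoeffding's inequality, polynomially many samples ensure, with probability at least $1-\varepsilon$, that for all agents
$$\hat f\ge\Big(1-\frac\varepsilon{2n}\Big)f+\varphi,\qquad|\tilde u-\hat u|\le\rho\tau/4.$$
Call this event *success*. On success, the product priors are within total variation distance $\varepsilon/2$. Hence $|\hat u-u|\le\varepsilon$ and $\tilde u(t,s)\le\tilde u(t,t)+4\varepsilon$.

**Prices.** Fix an agent. For a price vector $q$, let $D=\sum_t\hat f(t)\,\mathrm{sm}(\tilde u(t,\cdot)-q)$. Start from $q=0$. While some $D_s>(1+4\rho)\hat f(s)$, raise $q_s$ by $\rho\tau$. Stop early if a price would exceed $Q$. This takes polynomially many steps.

We claim that on success there is no early stop. A raise multiplies $D_s$ by at least $e^{-\rho}$ and decreases no other demand. So, throughout the uncapped process, $q_s>0$ implies $D_s\ge(1+2\rho)\hat f(s)$. A type $t$ with $q_t\le q_s-5\varepsilon$ picks $s$ with probability at most $e^{-\varepsilon/\tau}\le\rho\hat f(s)$. Therefore, for every $\zeta>0$,
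$$\hat f\{q\ge\zeta-5\varepsilon\}\ge(1+\rho)\,\hat f\{q\ge\zeta\}.$$
Iterate downward from $\zeta=\max q$. The set grows strictly at each step, and its mass starts at $\varphi$ or more. So there are at most $\min\{m,2\ln(1/\varphi)/\rho\}$ steps, which gives $\max q\le Q$ and proves the claim.

**Allocation.** For each agent, make $N$ tickets, of which $N\hat f(s)$ are labelled $s$. Put the agent at a uniformly random position in a queue with $N-1$ fresh samples from $f$.

A queue member is *active* if she is among the first $\lfloor(1-8\rho)N\rfloor$ and every label is still in stock when her turn comes. An active member of type $t$ takes a label drawn from
$$\chi_t=\mathrm{sm}(\xi_t),\qquad\text{where }\xi_t=\hat u(t,\cdot)-q.$$
This is sampled exactly by the Bernoulli race. The inactive members receive the leftover tickets in random order. Finally, run $x$ on the real agents' labels.

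Condition on any result of the preprocessing. A truthful agent's position is independent of the queue's contents, so her label has law exactly $\hat f$. Thus each agent's value for label $s$ is exactly $\hat V(t,s)$. Her report affects neither whether she is active nor the label she gets if she is inactive.

On success, an active member with a random type picks $s$ with probability at most $e^{6\rho}\hat f(s)$, and $(1-8\rho)e^{6\rho}\le1-\rho$. By Hoeffding's inequality, with probability at least $1-\varepsilon$ the active members exhaust no label. So on success the real agent is active with probability at least $1-10\rho$.

**Payments.** An inactive agent pays zero. Writing $H$ for entropy, let
$$\Phi(t)=\tau\ln\sum_se^{\xi_t(s)/\tau}=\max_\chi\{\langle\chi,\xi_t\rangle+\tau H(\chi)\}.$$
The maximum is over distributions $\chi$ and is attained at $\chi_t$. An active agent reporting $t$ pays, in expectation,
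$$\langle\chi_t,\hat V(t,\cdot)\rangle-\Phi(t)-Q-5\varepsilon=\langle\chi_t,\hat P+q\rangle-\tau H(\chi_t)-Q-5\varepsilon. \tag{10}$$
The left side has an unbiased estimator, in the manner of the implicit payments of [HKM, DHKN]. Its first term needs one query at the agent's label. For the second, use
$$\Phi(t)=\tau\ln|T|+\int_0^1\langle\mathrm{sm}(\lambda\xi_t),\xi_t\rangle\,d\lambda.$$
Draw $\lambda$ uniformly, run one race, and make one fresh query at the selected label.

By the right side of (10), truthful reporting is optimal for an active agent. So the mechanism is exactly BIC, whether or not the estimation succeeded.

An active truthful agent has utility $\Phi(t)+Q+5\varepsilon\ge\hat u(t,t)+5\varepsilon$. This is at least $u(t,t)+4\varepsilon$ on success, and at least $-1$ always. An inactive agent has nonnegative utility. Success and activity occur together with probability at least $1/4$, and failure has probability at most $\varepsilon$. This proves interim IR. It also shows that expected utility is at least $w-r-O(\rho)$.

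Since $\tau H\le\varepsilon$, the payment (10) is at least $\langle\chi_t,\hat P\rangle-Q-6\varepsilon$. The agent's label has law $\hat f$, and she is inactive with probability $O(\rho)$. So her expected payment is at least $r-O(\rho+Q)$. Welfare is utility plus payment, so both losses are $O(\rho+Q)$ per agent.

Choose $\rho=\varepsilon$ or $\rho=\sqrt{\varepsilon\ln(1/\varphi)}$, according to which term of the claimed bound is smaller. If this choice exceeds $1/20$, the claimed loss is $\Omega(n)$, and a constant mechanism with zero payments suffices. ∎
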